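\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}

\begin{document}

\title[Prime factors and a linear barrier]{A short proof of Ford's estimates for prime factors on one side of a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Ford's estimate for the number of integers
with $k$ prime factors that satisfy $\log\log p_j\ge \a j-\b$ for all $j$,
including the bounds for generalized Smirnov statistics on which it rests.
Two of his hypotheses turn out to be unnecessary. The method also gives his
companion estimate for the opposite inequalities, in a corrected form.
\end{abstract}

\maketitle

\section{Introduction}

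Let $p_1<\cdots<p_{\omega(n)}$ be the primes dividing $n$. Write
$\log_2 t=\log\log t$ and $L=\log_2 x$. For $\a>0$, Ford \cite{F07} studied the
counting functions
\begin{align*}
N_k(x;\a,\b)&=\#\{n\le x:\omega(n)=k,\ \log_2p_j\ge \a j-\b\ \ (1\le j\le k)\},\\
M_k(x;\a,\b)&=\#\{n\le x:\omega(n)=k,\ \log_2p_j\le \a j+\b\ \ (1\le j\le k)\}.
\end{align*}
They are to be compared with the unrestricted count, which satisfies
\begin{equation}\label{pik}
\pi_k(x):=\#\{n\le x:\omega(n)=k\}\asymp_A\frac{x}{\log x}\,\frac{L^{k-1}}{(k-1)!}
\qquad(1\le k\le AL)
\end{equation}
for fixed $A$ and large $x$ (see \cite[\S II.6.1]{Ten}).

The numbers $\log_2p_j$ resemble ordered uniform random points of $[0,L]$.
The model problem is therefore to estimate
\[
Q_m(u,v)=\Prob\bigl(t_j\ge j-u\ \ (1\le j\le m)\bigr),
\]
where $t_1\le\cdots\le t_m$ are the order statistics of $m$ independent uniform
points of $[0,v]$. This problem goes back to Smirnov. Ford \cite{Fsm} obtained a
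uniform asymptotic formula by an approximate reflection principle for random
walks. In \cite{F07} he quotes the order of magnitude of $Q_m(u,v)$ and transfers
it to the integers by grouping the primes into blocks, a technique from
\cite{Fann} that is also used in the recent work of Schlitt \cite{Sch}.
We give shorter arguments for both steps.

\begin{thm}\label{Nk}
Let $\eps>0$, $A\ge1$, $1\le k\le AL$, $\a>0$ and $\b\ge0$. Put
\[
u=\frac{\b}{\a},\qquad v=\frac{L}{\a},\qquad w=u+v-(k-1),
\]
and assume that
\begin{equation}\label{room}
e^{\a(w-1)}-e^{\a(w-2)}\ge1+\eps.
\end{equation}
If $x\ge x_0(\eps,A)$, then
\[
N_k(x;\a,\b)\asymp_{\eps,A}\min\Bigl(1,\frac{(u+1)w}{k}\Bigr)\pi_k(x).
\]
\end{thm}

\begin{thm}\label{Mk}
Let $A\ge1$, $1\le k\le AL$, $\a>0$, $\a+\b\ge0$ and $u=k+(\b-L)/\a\ge1$.
Assume that the $j$-th prime is at most $\exp\exp(\a j+\b)$ for $1\le j\le k$.
If $x\ge x_0(A)$, then
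\[
M_k(x;\a,\b)\asymp_A\min\Bigl(1,\frac{u(\a+\b+1)}{L}\Bigr)\pi_k(x).
\]
\end{thm}

{\bf Remarks.} Theorem \ref{Nk} is Theorem 1 of \cite{F07} without the
hypotheses $\a-\b\le A$ and $w\ge1+\eps$.

Theorem \ref{Mk} has the hypotheses of Theorem 2 of \cite{F07}, whose proof is
omitted there (we refer to the arXiv version). The factor stated there is
$\min(1,u(w+1)/k)$ with $w=\b/\a+1$. To compare the two, note that for positive
$D,v,k$ with $|v-k|\le2D$ we have
\begin{equation}\label{swap}
\min(1,D/v)\asymp\frac{D}{D+v}\asymp\frac{D}{D+k}\asymp\min(1,D/k).
\end{equation}
Taking $D=u(w+1)$ and $v=L/\a=k+w-u-1$, we see that Ford's factor has order
$\min(1,u(2\a+\b)/L)$. If $\a<1/(2A)$, then $\b\ge L/2$ and both factors have
order $1$. So Theorem \ref{Mk} always implies his upper bound, and it implies his
lower bound when $\a\ll\a+\b+1$. This covers $\b\ge0$, as well as the case $\a=1$
used in his Corollary 1. Some restriction is needed: for $k=3$, $\a=L$ and
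$\b=-L$, the function $M_3$ counts the even $n\le x$ with $\omega(n)=3$, so it has
order $\pi_3(x)/L$ rather than $\pi_3(x)$.

\medskip
Our proofs use only \eqref{pik} and the estimates of Chebyshev and Mertens.
They rest on two observations. The first is that one identity, obtained by
conditioning on the last crossing of the line, bounds $Q_m(u,v)$ from both sides.
The second is that the inequalities defining $N_k$ survive the deletion of any
prime factor. This reduces the upper bound to Chebyshev's estimate. In the lower
bound, it lets a first moment dispose of repeated primes and of products that are
too large. We thus need no blocks of primes, no Rankin's trick and no auxiliary
barriers.

Several of the devices have precedents. The case $u=0$ of Lemma \ref{smirnov} is
Daniels' theorem \cite{Dan}. Ford \cite[Lemma 4.1]{Fy} gets a weaker upper bound
for $Q_m(u,v)$ by splitting an event that forces a crossing according to the
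\emph{first} crossing. Our identity \eqref{ident} is a close relative of
Sarkar's generalized Simes identity \cite{Sar} for certain curved barriers. It
can also be read as optional stopping for a reverse martingale; compare
\cite{Ree}. Weighting by logarithms of prime factors is classical
\cite[Ch.~0]{HT}, and is combined with the deletion of primes in \cite[\S3]{Fy}.
Representing primes by adjacent intervals is familiar from couplings such as
Arratia's \cite{Arr}. Finally, we take from \cite{F07} the ideas of placing the
last few primes just above the line in Theorem \ref{Nk}, and of fixing the first
few in Theorem \ref{Mk}.

\section{Bounds for Smirnov statistics}

\begin{lem}\label{smirnov}
If $0\le u<m$ and $w=u+v-m>0$, then
\[
\Bigl(1-\frac wv\Bigr)^{\lceil2u\rceil+1}\le1-Q_m(u,v)\le
\Bigl(1-\frac wv\Bigr)^{\lfloor u\rfloor+1}.
\]
\end{lem}

\begin{proof}
Let $U_1,\dots,U_m$ be the unordered points. Let $J$ be the largest $j$ with
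$t_j<j-u$, or $J=0$ if there is none, so that $1-Q_m(u,v)=\Prob(J>u)$.
For $j>u$, the event $J=j$ says that exactly $j$ points lie in $[0,j-u)$ and that
the others, in increasing order, are at least $j+1-u,\dots,m-u$. Given this event,
the indices of the $j$ lower points form a uniformly random $j$-element set, and
these points are independent and uniform in $[0,j-u)$.

Let $d$ be an integer with $u<d\le m$, and write $(s)_d=s(s-1)\cdots(s-d+1)$.
The event that $U_1,\dots,U_d$ are all less than $d-u$ forces $J\ge d$.
Conditioning on $J$, we find that its probability is
\[
\Bigl(\frac{d-u}{v}\Bigr)^d=\sum_{j=d}^m\Prob(J=j)\,\frac{(j)_d}{(m)_d}
\Bigl(\frac{d-u}{j-u}\Bigr)^d.
\]
Since $m-u=v-w$, this can be written as
\begin{equation}\label{ident}
\Bigl(1-\frac wv\Bigr)^d=\sum_{j=d}^m\Prob(J=j)\,\frac{h(j)}{h(m)},
\qquad h(s)=\frac{(s)_d}{(s-u)^d}.
\end{equation}
For $s\ge d$ we have
\[
\frac{h'(s)}{h(s)}=\sum_{i=0}^{d-1}\Bigl(\frac1{s-i}-\frac1{s-u}\Bigr).
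\]
If $d=\lfloor u\rfloor+1$, no term is positive. Then $h(j)\ge h(m)$ in
\eqref{ident}, which gives the upper bound. If $d=\lceil2u\rceil+1\le m$, the mean
value of $i$ is at least $u$, so $h'\ge0$ by the convexity of $i\mapsto1/(s-i)$.
Then $h(j)\le h(m)$, which gives the lower bound. If $\lceil2u\rceil+1>m$, the
lower bound follows from $\Prob(J=m)=(1-w/v)^m$.
\end{proof}

Since $1-dz\le(1-z)^d\le e^{-dz}$ for $0\le z\le1$, we obtain
\[
Q_m(u,v)\asymp\min\bigl(1,(u+1)w/v\bigr)\qquad(u\ge0,\ v>0,\ w>0).
\]
This includes the case $u\ge m$, in which $Q_m(u,v)=1$ and $w\ge v$.
For $\a>0$ and $u\ge0$, put
\[
a_j=\a(j-u),\qquad
R_m(T)=\{0\le t_1\le\cdots\le t_m\le T:\ t_j\ge a_j\ \ (1\le j\le m)\}.
\]
The volume $V_m(T)$ of $R_m(T)$ equals $Q_m(u,T/\a)T^m/m!$, with $V_0(T)=1$. Hence
\begin{equation}\label{vol}
V_m(T)\asymp\frac{T^m}{m!}\min\Bigl(1,\frac{(u+1)(T-a_m)}{T}\Bigr)
\qquad\bigl(T>\max(0,a_m)\bigr).
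\end{equation}

\section{Certain sums of reciprocals}\label{sums}

Let $\ell(p)$ be either the function $\log_2p$ (for Theorem \ref{Nk}) or the
function $L-\log_2p$ (for Theorem \ref{Mk}). Let $\cA_m$ be the set of $n\le x$
with $\omega(n)=m$ whose prime factors can be listed as $q_1,\dots,q_m$ with
$\ell(q_j)\ge a_j$ for all $j$. As $a_j$ increases with $j$, such a list keeps this
property when it is sorted by increasing $\ell$, and also when an entry is
deleted. Put
\[
\Phi_m=\frac{L^m}{m!}\min\Bigl(1,\frac{(u+1)(L-a_m+1)}{L}\Bigr).
\]

\begin{lem}\label{recip}
Let $A\ge1$ and $0\le m\le AL$.

{\rm(i)} If $x$ is large and $a_m\le L$, then $\sum_{n\in\cA_m}1/n\ll_A\Phi_m$.

{\rm(ii)} Let $0<\delta<1$, $y\ge y_0(A,\delta)$, $x\ge x_0(A,y)$ and $C=2\log y$.
Let $\cA_m^*$ be the set of squarefree $n\in\cA_m$ with $n\le x^\delta$ and all
prime factors in $(y,x^{1/y}]$. If $a_m\le L-2C$, then
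$\sum_{n\in\cA_m^*}1/n\gg_{A,y}\Phi_m$.
\end{lem}

\begin{proof}
(i) Give each prime $p\le x$ an interval $I_p$ of length $1/(p-1)$, and lay these
end to end in order of increasing $\ell(p)$, filling $[0,T]$. By Mertens' estimate,
there is an absolute constant $K$ such that $|T-L|<K$, and $t\ge\ell(p)-K$ for
$t\in I_p$. The integers in $\cA_m$ with a given sorted list $q_1,\dots,q_m$
contribute at most $\prod_j1/(q_j-1)$, which is the volume of
$I_{q_1}\times\cdots\times I_{q_m}$. These boxes are disjoint, and they lie in the
region $R_m(T)$ formed with $u+K/\a$ in place of $u$. By \eqref{vol},
\[
\sum_{n\in\cA_m}\frac1n\ll_A\frac{L^m}{m!}
\min\Bigl(1,\frac{(u+1+K/\a)(L-a_m+2K)}{L}\Bigr).
\]
This is $\ll_A\Phi_m$ if $\a\ge1/(2A)$. For smaller $\a$ we have $a_m\le L/2$, so
$\Phi_m\gg L^m/m!$ and the same conclusion holds.

(ii) Now use intervals $I_p$ of length $1/p$ for $y<p\le x^{1/y}$, again filling
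$[0,T]$ in order of increasing $\ell(p)$. Write $p(t)=p$ for $t\in I_p$.
For large $y$, Mertens' estimate gives $L-C\le T\le L$, and $\ell(p(t))\ge t$ for
either choice of $\ell$. Write $R_i=R_i(T)$ and $V_i=V_i(T)$. Since
$T-a_m\ge\frac12(L-a_m)\ge2$, \eqref{vol} gives $V_m\gg_{A,y}\Phi_m$.
Also $R_i\supseteq R_{i-1}(T-1)\times[T-1,T]$ for $1\le i\le m$, and $m\le2AT$.
So \eqref{vol} gives
\[
V_i\ge V_{i-1}(T-1)\gg_AV_{i-1}\qquad(1\le i\le m),
\]
with a constant that does not depend on $y$.

To $\mathbf t\in R_m$ attach the integer $n(\mathbf t)=p(t_1)\cdots p(t_m)$.
Deleting one or two coordinates of $\mathbf t$ leaves a point of $R_{m-1}$ or
$R_{m-2}$, and $\mathbf t$ is recovered from this point and the deleted values by
sorting. Therefore
\begin{align*}
\operatorname{Vol}\{\mathbf t\in R_m:n(\mathbf t)\text{ is not squarefree}\}
&\le V_{m-2}\sum_{p>y}\frac1{p^2}\ll_A\frac{V_m}{y},\\
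\int_{R_m}\log n(\mathbf t)\,d\mathbf t
&\le V_{m-1}\sum_{p\le x^{1/y}}\frac{\log p}{p}\ll_A\frac{V_m\log x}{y},
\end{align*}
where $V_i=0$ for $i<0$. If $y$ is large in terms of $A$ and $\delta$, then
$n(\mathbf t)$ is squarefree and at most $x^\delta$ on at least half of $R_m$.
Each such value $n$ lies in $\cA_m^*$ and comes from a single box, of volume $1/n$.
So the sum is at least $V_m/2$.
\end{proof}

\section{Proof of Theorem \ref{Nk}: the upper bound}\label{upper}

Take $\ell(p)=\log_2p$ and $u=\b/\a$. Then $a_j=\a j-\b$, $L-a_{k-1}=\a w$ and
$N_k(x;\a,\b)=|\cA_k|$. On summing a geometric series, \eqref{room} becomes
\begin{equation}\label{geom}
\sum_{j=-\infty}^{k}e^{a_j}\le\frac{\log x}{1+\eps}.
\end{equation}
In particular $e^{a_k}\le\log x$ and $2e^{a_{k-1}}\le\log x$, that is, $w\ge1$ and
$\a w\ge\log2$. The minimum in $\Phi_{k-1}$ thus has order $\min(1,(u+1)w/v)$, and
$|v-k|=|w-u-1|\le(u+1)w$. By \eqref{pik} and \eqref{swap}, Theorem \ref{Nk} is
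equivalent to
\begin{equation}\label{goal}
|\cA_k|\asymp_{\eps,A}\frac{x}{\log x}\,\Phi_{k-1}.
\end{equation}

If $\prod_{p\mid n}p\le\sqrt x$, then $n=sd^2$ with $s\le\sqrt x$. There are at
most $\sum_{s\le\sqrt x}\sqrt{x/s}\le2x^{3/4}$ such $n\le x$. If $n\in\cA_k$ and
$p^f\,\|\,n$, then $n'=n/p^f\in\cA_{k-1}$. Hence, by Chebyshev's estimate and
Lemma \ref{recip}(i),
\begin{equation}\label{cheb}
\bigl(|\cA_k|-2x^{3/4}\bigr)\frac{\log x}{2}
\le\sum_{n\in\cA_k}\sum_{p\mid n}\log p
\le\sum_{n'\in\cA_{k-1}}\ \sum_{p^f\le x/n'}\log p\ll_Ax\,\Phi_{k-1}.
\end{equation}
The term $2x^{3/4}$ is negligible, because
$\Phi_{k-1}\ge A^{-AL}/L\ge(\log x)^{-O_A(1)}$. \qed

\section{Proof of Theorem \ref{Nk}: the lower bound}

Implied constants may now depend on $\eps$ and $A$. Put $\delta=\eps/(3+2\eps)$,
so that $(1+\delta)/(1+\eps)=1-2\delta$. Fix $y$ and $C$ as in Lemma
\ref{recip}(ii), large enough that $\eta:=e^{-2C}<\delta$. Call a prime
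\emph{large} if it exceeds $x^\eta$. An integer up to $x$ has at most $1/\eta$
large prime factors.

Let $m$ be the largest integer in $[0,k-1]$ with $a_m\le L-2C$; it exists because
$a_0\le0$. Put $r=k-1-m$. For $j>m$, $j<k$ we have $e^{a_j}>\eta\log x$, so
$r\le1/\eta$ by \eqref{geom}. Moreover,
\begin{equation}\label{Phi}
\Phi_m\gg\Phi_{k-1}.
\end{equation}
This is trivial if $r=0$. If $r\ge1$, then $\a\le\a w=L-a_{k-1}<2C$, so
$m+1\ge a_{m+1}/\a\gg L$. Hence $L^m/m!\gg L^{k-1}/(k-1)!$, and \eqref{Phi}
follows since $a_m\le a_{k-1}$.

Consider the products $n'=n_0q_{m+1}\cdots q_{k-1}$, where $n_0\in\cA_m^*$ and each
$q_j$ is a prime not dividing the preceding factors, with
\[
e^{a_j}<\log q_j\le(1+\delta)e^{a_j}\qquad(m<j<k).
\]
The primes in this range are large, so only $O(1)$ of them are excluded. By
Mertens' estimate, the sum of $1/q_j$ over the permitted choices is
$\log(1+\delta)+o(1)\ge\delta/2$. By \eqref{geom},
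\[
\log n'+e^{a_k}\le\delta\log x+\frac{1+\delta}{1+\eps}\log x=(1-\delta)\log x.
\]
Thus every prime $q_k\in(x/(2n'),x/n']$ exceeds $\frac12x^\delta\exp(e^{a_k})$. It is
therefore large and satisfies $\log_2q_k\ge a_k$. By Chebyshev's estimate, there
are $\gg x/(n'\log x)$ such primes not dividing $n'$, and each gives an integer
$n=n'q_k\in\cA_k$. Any $n$ arises at most $(1/\eta)^{r+1}\ll1$ times, because
$q_{m+1},\dots,q_k$ are among its large prime factors. By Lemma \ref{recip}(ii)
and \eqref{Phi},
\[
|\cA_k|\gg\frac{x}{\log x}\Bigl(\frac\delta2\Bigr)^r\sum_{n_0\in\cA_m^*}\frac1{n_0}
\gg\frac{x}{\log x}\,\Phi_{k-1}.
\]
This proves \eqref{goal}, and with it Theorem \ref{Nk}. \qed

\section{Proof of Theorem \ref{Mk}}

Here implied constants depend on $A$. Take $\ell(p)=L-\log_2p$ and
$u=k+(\b-L)/\a$ in Section \ref{sums}, and put
\[
b_j=\a j+\b=L-a_{k-j}.
\]
The condition $\log_2p_{k-j}\le b_{k-j}$ now reads $\ell(p_{k-j})\ge a_j$. The
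hypotheses give $b_1\ge0$ and $b_{k-1}\ge L$. By \eqref{pik}, we must show that
$M_k(x;\a,\b)\asymp x\,\Phi_{k-1}/\log x$.

\medskip
\emph{Upper bound.} We follow \eqref{cheb}, but delete only primes $p$ with
$\log_2p>L/2$. This is permissible because the other primes contribute at most
$k\sqrt{\log x}\le\frac14\log x$ to $\sum_{p\mid n}\log p$. We obtain
\[
M_k(x;\a,\b)\ll x^{3/4}+\frac{x}{\log x}\sum_{n'}\frac1{n'},
\]
where $n'$ runs over the integers left after such a deletion. Let
$p_1'<\cdots<p_{k-1}'$ be the prime factors of $n'$. If $b_j\le L/2$, then
$p_j'=p_j$. Otherwise we use $\log_2p_j'\le\min(L,b_j+\a)$. In both cases
\[
\log_2p_j'\le\lambda b_j,\qquad\text{where }\lambda=\min(2,1+2\a/L).
\]
Equivalently, $\ell(p'_{k-j})\ge\lambda\a(j-u')$ for $1\le j\le k-1$, where
$u'=u+(\lambda-1)L/(\lambda\a)$ lies in $[u,u+2]$. Apply Lemma \ref{recip}(i) with
$\lambda\a,u'$ in place of $\a,u$, which replaces $L-a_{k-1}=b_1$ by $\lambda b_1$.
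It gives $\sum1/n'\ll\Phi_{k-1}$, and $x^{3/4}$ is negligible as before.

\medskip
\emph{Lower bound.} Fix $y$ and $C=2\log y$ as in Lemma \ref{recip}(ii) with
$\delta=1/4$, taking $y$ so large that there are at least $1+4AC$ primes up to $y$.
Again let $m$ be the largest integer in $[0,k-1]$ with $a_m\le L-2C$, and put
$r=k-1-m$. We first show that $r\le1+4AC$ and that \eqref{Phi} holds.

We may suppose that $r\ge1$, so that $0\le b_1\le b_r<2C$. Then $u\le k$ and
$\a k\ge b_{k-1}-b_1\ge L/2$. In particular $\a\ge1/(2A)$, and so
$r-1=(b_r-b_1)/\a\le4AC$. If $r\ge2$, then $\a<2C$ and hence $k\gg L$. Thus, for
every $r\ge1$,
\[
\frac{L^m}{m!}\gg\Bigl(\frac kL\Bigr)^r\frac{L^{k-1}}{(k-1)!}
\gg\frac kL\cdot\frac{L^{k-1}}{(k-1)!}.
\]
Since $L-a_m=b_{r+1}\ge\a\ge L/(2k)$, the minimum in $\Phi_m$ is at least
$u/(2k)$. Since $b_1<2C$, the minimum in $\Phi_{k-1}$ is $\ll u/L$. This proves
\eqref{Phi}.

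Let $P\ll1$ be the product of the first $r$ primes, all of which are at most $y$.
Consider $n=Pn_0q$, with $n_0\in\cA_m^*$ and $q$ a prime in $(\sqrt x,x/(Pn_0)]$.
These integers are distinct and have $\omega(n)=k$. The inequality
$\log_2p_j\le b_j$ holds for $j\le r$ by hypothesis, for $r<j<k$ because
$n_0\in\cA_m$, and for $j=k$ because $b_k\ge L$. As $n_0\le x^{1/4}$, there are
$\gg x/(n_0\log x)$ choices for $q$. Lemma \ref{recip}(ii) and \eqref{Phi} now give
$M_k(x;\a,\b)\gg x\,\Phi_{k-1}/\log x$. \qed

\end{document}
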